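\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\bd}{\partial}
\newcommand{\bbd}{\bar{\partial}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[Donaldson's theorem for symplectic orbifolds]{A short proof of Donaldson's theorem\\ for symplectic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gironella, Mu\~noz and Zhou that large powers of a prequantum line bundle on a compact symplectic orbifold have asymptotically holomorphic sections which are uniformly transverse to zero. We construct peak sections with the same bounds at all points of the orbifold, so that no stratification is needed. We also prove the required quantitative Sard theorem by a brief volume comparison, without polynomial approximation or real algebraic geometry.
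\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Donaldson \cite{Do96} constructed symplectic hypersurfaces in closed integral symplectic manifolds as zero sets of \emph{asymptotically holomorphic} sections of line bundles. His proof has three parts: a peak section at every point, a quantitative Sard theorem which gives transversality on one small ball, and a scheme for treating all the balls in a bounded number of steps.

The method was soon extended to vector bundles \cite{Au97}, Lefschetz pencils \cite{Do99} and branched coverings \cite{Au00}. Its hardest part is the Sard theorem \cite[Theorem 20]{Do96}, which rests on Yomdin's ideas about the complexity of real algebraic sets \cite{Yom83}. Auroux \cite{Au02} showed that on a manifold an easier statement is enough, in which one perturbs by affine functions instead of constants. That statement is proved by polynomial approximation and volume bounds for algebraic hypersurfaces.

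For orbifolds, Opshtein \cite[Section 7]{Op11} adapted the method to certain four-dimensional examples with abelian isotropy. The general case is due to Gironella, Mu\~noz and Zhou \cite{GMZ}, who went on to study the topology of the resulting suborbifolds. The purpose of this paper is to give a simpler proof of their main theorem.

The setting is that of \cite{GMZ}. Let $(X,\omega)$ be a compact symplectic orbifold such that $[\omega/2\pi]$ comes from $H^2(X,\ZZ)$, let $J$ be a compatible almost complex structure, and put $g=\omega(\cdot,J\cdot)$. Let $L\to X$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\omega$. As in \cite{GMZ}, $L$ is a line bundle over the underlying space, that is, the isotropy groups act trivially on its fibers.

\begin{theorem}[{\cite[Theorem 1.1]{GMZ}}]\label{thm:main}
There are $\eta>0$ and sections $s_k$ of $L^{\ox k}$, defined for all large $k$, which are asymptotically holomorphic and $\eta$-transverse to $0$. For large $k$ their zero sets are symplectic suborbifolds of $X$.
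\end{theorem}

The definitions are recalled in Section \ref{sec:donaldson}. Two things go wrong near the isotropy locus. First, sections must be invariant in the charts, and the terms in the average of a peak section may cancel. Second, affine functions are in general not invariant, so Auroux's simplification does not apply as it stands. The proof in \cite{GMZ} stratifies $X$ by isotropy type and builds a special lattice in each stratum, away from the smaller ones. It then runs Donaldson's scheme stratum by stratum with a hierarchy of constants, quoting \cite[Theorem 20]{Do96} for the local step.

We replace this by two observations. The first is that every point $x$ of a chart is at bounded distance from a point $y$ whose other translates are much farther from $x$ (Lemma \ref{lem:orbit}). In the sum of the Gaussians centered on the orbit of $y$, one term then dominates at $x$. This gives peak sections with uniform bounds at \emph{all} points of $X$. From there on the isotropy plays no role, and an ordinary net serves as the lattice.

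The second is that the Sard theorem for constant perturbations has a direct proof (Proposition \ref{prop:sard}). Separated $\eps$-critical values of a holomorphic function $f$ give disjoint unit balls centered on the graph of $(f'/\eps,f/\eps)$. Each ball contains a definite volume of the graph, while integration by parts bounds the total by $C\log(1/\eps)^n$.

No result of asymptotically holomorphic theory is assumed below. We use only the equivariant Darboux theorem and two classical inequalities of complex analysis, which are stated in Section \ref{sec:sard}.

\begin{remark}
The Gaussian sections, the reduction to functions by dividing by a peak section, and the partition of a lattice into sparse families are Donaldson's \cite{Do96}. Invariant peak sections appear in \cite{Op11,GMZ}. The idea of serving points near a stratum by a peak centered on that stratum is from \cite{GMZ}; Lemma \ref{lem:orbit} carries it out one point at a time, by a standard pigeonhole argument on scales. Counting balls by means of Lelong's inequality is done for algebraic hypersurfaces in \cite{Au00,Au02}. The passage to holomorphic limits in Lemma \ref{lem:local} follows the point of view of Mohsen \cite{Moh16}. We have not found in the literature the uniform statement of Lemma \ref{lem:peak}, or the proof given here of Proposition \ref{prop:sard}.
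\end{remark}

\subsection*{Outline}
Section \ref{sec:orbifolds} fixes charts and a lattice on the orbifold. Section \ref{sec:sard} proves the quantitative Sard theorem. Section \ref{sec:donaldson} constructs the peak sections and proves Theorem \ref{thm:main}.

\section{Charts and lattices on orbifolds}\label{sec:orbifolds}

We may assume that $X$ is connected, of dimension $2n$. We write $\nabla$ also for the induced connection on $L^{\ox k}$. On $X$, norms, volumes, the distance $d_k$ and the open balls $B(x,t)$ refer to the metric $g_k=kg$. On $\CC^n$, we write $|\cdot|$ for the Euclidean norm, $\omega_0$ for the standard symplectic form, and $\BB(t)$ for the open ball of radius $t$ about $0$.

A \emph{constant} is a positive number depending only on $(X,\omega,J,L,\nabla)$ and on the charts fixed below. In particular it does not depend on $k$ or on a point of $X$. The letters $c,C$ denote constants which may change from line to line.

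\subsection{Rescaled charts}
By the Darboux theorem for orbifolds \cite{MR20}, every point of $X$ is the center of a chart $\varphi\colon\BB(3\rho)\to\BB(3\rho)/H\subset X$ in which $H$ is a finite subgroup of $\UU(n)$ and $\omega=\omega_0$. Shrinking $\rho$, we may assume that all the data extend smoothly to the closed ball. Fix finitely many such charts for which the sets $\varphi(\BB(\rho))$ cover $X$, and let $m$ be the largest order of their groups.

In each chart, trivialize $L$ by parallel transport of a unit vector along the rays from $0$. This frame is $H$-invariant, since $H$ preserves the connection, permutes the rays and acts trivially on the fiber over $0$. The connection form vanishes on radial vectors and has differential $-i\omega_0$, so it equals $-\frac i2\omega_0(z,\cdot)$.

Now multiply the coordinates by $\sqrt k$. From here on, charts are always rescaled in this way. A chart has domain $\BB(3\rho\sqrt k)$, and the sections of $L^{\ox k}$ over it are the $H$-invariant functions, with
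\begin{equation}\label{eq:connection}
\nabla=d-\tfrac i2\,\omega_0(z,\cdot).
\end{equation}
Let $J_z$ and $G_z=\omega_0(\cdot,J_z\cdot)$ be the values of $J$ and $g_k$ at $z$. They are fixed smooth matrix functions of $z/\sqrt k$. Hence they are bounded, their derivatives of each positive order are $O(k^{-1/2})$, and there is a constant $\kappa\ge1$ with
\begin{equation}\label{eq:metric}
\kappa^{-1}|v|^2\le G_z(v,v)\le\kappa|v|^2 .
\end{equation}

Every $x\in X$ has a lift to $\BB(\rho\sqrt k)$ in one of the charts. We choose one and denote it by $x$ as well. For $t\le c\sqrt k$, the ball $B(x,t)$ is the image of the $g_k$-ball of radius $t$ about this lift. As $\varphi$ is at most $m$-to-one,
\begin{equation}\label{eq:volume}
c\,t^{2n}\le\vol B(x,t)\le C\,t^{2n}\qquad\text{for }t\le c\sqrt k .
\end{equation}
The upper bound extends to all $t$, because $\vol X=Ck^n$.

\subsection{Lattices}
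The volume bounds are all that is needed to find a lattice.

\begin{lemma}\label{lem:lattice}
Let $r\le1$ be a constant. There is a constant $C_0$ such that, for $k\gg0$, some finite set $\Lambda\subset X$ has the following properties.
\begin{enumerate}
\item The balls $B(x,r)$, $x\in\Lambda$, cover $X$.
\item $\sum_{x\in\Lambda}e^{-d_k(x,z)}\le C_0$ for all $z\in X$.
\item For any $D\ge1$, one can partition $\Lambda$ into $N=\lfloor C_0D^{2n}\rfloor$ possibly empty sets $\Lambda_1,\dots,\Lambda_N$, so that distinct points of the same set are at distance at least $D+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a maximal set of points at mutual distances at least $r$. Maximality gives (1). The balls $B(x,r/2)$, $x\in\Lambda$, are disjoint, so by \eqref{eq:volume} any ball of radius $t$ contains at most $C(t+1)^{2n}$ points of $\Lambda$. Summing over the shells $l\le d_k(\cdot,z)<l+1$ gives (2). For (3), go through the points in any order, and give each the least index not yet given to a point at distance less than $D+1$ from it. At most $C(D+2)^{2n}$ indices are used.
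\end{proof}

\section{Near-critical values of holomorphic functions}\label{sec:sard}

In this section $C$ depends only on $n$. We recall two classical facts; see for instance \cite[Chapter III]{Dem}.

The first is \emph{Lelong's inequality} \cite{Le57}. Let $V$ be a closed $n$-dimensional complex submanifold of an open ball of radius $1$ in $\CC^l$, passing through the center. Then the volume of $V$ is at least that of the unit ball of $\CC^n$. In terms of the coordinate $\xi$ of $\CC^l$, this says that
\begin{equation}\label{eq:lelong}
\int_V(i\bd\bbd|\xi|^2)^n\ge(2\pi)^n .
\end{equation}

The second is the \emph{Chern--Levine--Nirenberg inequality} \cite{CLN}. If $u$ is a smooth real function on $\BB(3)$ with $i\bd\bbd u\ge0$, then
\begin{equation}\label{eq:cln}
\int_{\BB(2)}(i\bd\bbd u)^n\le C\sup_{\BB(3)}|u|^n .
\end{equation}
It is proved by integrating by parts $n$ times, each time moving one $i\bd\bbd$ from $u$ to a cut-off function.

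For a holomorphic function $f$ we write $f'=(\bd f/\bd z_1,\dots,\bd f/\bd z_n)$.

\begin{proposition}\label{prop:sard}
Let $f$ be holomorphic on $\BB(3)$ with $|f'|\le1$, and let $0<\eps\le\frac12$. Then the set
\[
\{w\in\CC \mid |f(z)-w|\le\eps\text{ and }|f'(z)|\le\eps\text{ for some }z\in\BB(1)\}
\]
is covered by at most $C\log(1/\eps)^n$ discs of radius $3\eps$.
\end{proposition}

\begin{proof}
Among the points of $\BB(1)$ where $|f'|\le\eps$, choose a maximal family $a_1,\dots,a_\nu$ whose values $f(a_j)$ are at mutual distances at least $2\eps$. The discs of radius $3\eps$ about these values cover the set in the statement, so we have to bound $\nu$. On $\BB(3)$ define
\[
p=f'/\eps,\qquad F=(z,\,p,\,f/\eps),\qquad u=|z|^2+\log(1+|p|^2).
\]
The sets $U_j=\{z\mid |F(z)-F(a_j)|<1\}$ are disjoint, because of the last component of $F$. They lie in $\BB(2)\cap\{|p|<2\}$, because of the first two. Since $F$ parametrizes a holomorphic graph over $\BB(3)$, the set $F(U_j)$ is a closed complex submanifold of the unit ball about $F(a_j)$ in $\CC^{2n+1}$. By \eqref{eq:lelong},
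\[
\int_{U_j}(i\bd\bbd|F|^2)^n\ge(2\pi)^n .
\]
Where $|p|<2$, the Cauchy--Schwarz inequality gives
\begin{gather*}
i\bd\bbd|f/\eps|^2\le|p|^2\,i\bd\bbd|z|^2\le4\,i\bd\bbd|z|^2,\\
i\bd\bbd\log(1+|p|^2)\ge\frac{i\bd\bbd|p|^2}{(1+|p|^2)^2}\ge\frac1{25}\,i\bd\bbd|p|^2 .
\end{gather*}
So $0\le i\bd\bbd|F|^2\le25\,i\bd\bbd u$ on each $U_j$. On all of $\BB(3)$ we have $i\bd\bbd u\ge0$ and $0\le u\le9+\log(1+\eps^{-2})$. Summing over $j$ and using \eqref{eq:cln}, we get
\[
(2\pi)^n\,\nu\le25^n\int_{\BB(2)}(i\bd\bbd u)^n\le C\log(1/\eps)^n.\qedhere
\]
\end{proof}

\section{Asymptotically holomorphic sections}\label{sec:donaldson}

Write $\nabla=\bd+\bbd$ for the splitting of the connection defined by $J$. The following notions are those of \cite{Do96,GMZ}.

\begin{definition}
Sections $s_k$ of $L^{\ox k}$ are \emph{asymptotically holomorphic} if $|s_k|$ and $|\nabla s_k|$ are $O(1)$, and $|\bbd s_k|$ and $|\nabla\bbd s_k|$ are $O(k^{-1/2})$, uniformly on $X$. They are \emph{$\eta$-transverse to $0$} if $|\nabla s_k|>\eta$ wherever $|s_k|<\eta$.
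\end{definition}

To a section $s$ of $L^{\ox k}$ we attach two functions on $X$,
\[
|s|_1=|s|+|\nabla s|,\qquad
[s]=|s|_1+|\nabla^2s|+k^{1/2}\big(|\bbd s|+|\nabla\bbd s|\big).
\]
At each point, both are seminorms in $s$. We shall find sections with $[s_k]\le1$ and $|s_k|_1>2\eta$ everywhere, which proves the first assertion of Theorem \ref{thm:main}. The second follows from it by the usual linear algebra.

\begin{proposition}\label{prop:suborbifold}
If the sections $s_k$ are asymptotically holomorphic and $\eta$-transverse to $0$, then $s_k^{-1}(0)$ is a symplectic suborbifold for $k\gg0$.
\end{proposition}

\begin{proof}
At a zero of $s_k$ in a chart, put $\alpha=ds_k=\nabla s_k$. The form $i\alpha\wedge\bar\alpha\wedge\omega_0^{n-1}$ is a positive multiple of $(|\bd s_k|^2-|\bbd s_k|^2)\,\omega_0^n$. It is nonzero for large $k$, as $|\nabla s_k|>\eta$ and $|\bbd s_k|=O(k^{-1/2})$. Hence $\alpha$ maps onto $\CC$ and $\omega_0$ is nondegenerate on $\ker\alpha$. So the zero set in each chart is an $H$-invariant symplectic submanifold, and these submanifolds give the charts of $s_k^{-1}(0)$.
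\end{proof}

\subsection{Peak sections}
The next lemma tells us where to center the Gaussians.

\begin{lemma}\label{lem:orbit}
Let $H<\UU(n)$ have order at most $m$, and let $A\ge1$. For every $x\in\CC^n$ there are a point $y$ with $|y|\le|x|$ and a number $R$ with $1\le R\le(m(A+1))^m$ such that
\[
|x-y|\le R,\qquad |x-y'|\ge AR\quad\text{for all }y'\in Hy\setminus\{y\}.
\]
\end{lemma}

\begin{proof}
Put $t_j=(m(A+1))^j$, and let $K_j$ be the subgroup generated by the $h\in H$ with $|hx-x|\le t_j$. The chain $K_0\subset\dots\subset K_m$ cannot be strictly increasing, so $K_j=K_{j+1}$ for some $j<m$. Every element of $K_j$ is a product of at most $m$ of its generators, and therefore moves $x$ by at most $R=mt_j$.

Let $y$ be the barycenter of $K_jx$. It is fixed by $K_j$, and satisfies $|y|\le|x|$ and $|x-y|\le R$. If $hy\ne y$, then $h\notin K_{j+1}$, so
\[
|x-hy|\ge|x-hx|-|hx-hy|\ge t_{j+1}-R=AR.\qedhere
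\]
\end{proof}

\begin{lemma}\label{lem:peak}
There are constants $c,C$ such that, for every $k$ and every $x\in X$, some section $\sigma_x$ of $L^{\ox k}$ satisfies
\[
|\sigma_x(x)|\ge c,\qquad [\sigma_x](z)\le Ce^{-2d_k(x,z)}\quad\text{for all }z\in X.
\]
\end{lemma}

\begin{proof}
We work in the chart chosen for $x$. For $y\in\BB(\rho\sqrt k)$ let
\[
\gamma_y(z)=\exp\big(-\tfrac14G_y(z-y,z-y)+\tfrac i2\,\omega_0(y,z)\big).
\]
By \eqref{eq:connection},
\[
\nabla\gamma_y=-\tfrac12\big(G_y(z-y,\cdot)+i\omega_0(z-y,\cdot)\big)\gamma_y .
\]
This form is complex linear for $J_y$, so that
\[
\bbd\gamma_y=\tfrac12(\nabla\gamma_y+i\,\nabla\gamma_y\circ J_z)=\tfrac i2\,\nabla\gamma_y\circ(J_z-J_y).
\]
The derivatives of $J_z$ and $G_z$ are $O(k^{-1/2})$, and in particular $|J_z-J_y|\le Ck^{-1/2}|z-y|$. The last two formulas and their first derivatives thus give
\begin{equation}\label{eq:gaussian}
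[\gamma_y](z)\le C(1+|z-y|)^3e^{-|z-y|^2/(4\kappa)}.
\end{equation}
Let $\chi$ be a fixed smooth function of $|z|/\sqrt k$, equal to $1$ on $\BB(\rho\sqrt k)$ and supported in $\BB(2\rho\sqrt k)$. Its derivatives are $O(k^{-1/2})$, so \eqref{eq:gaussian} also holds for $\chi\gamma_y$.

Define the constant $A$ by $A^2=\kappa^2+4\kappa\log(2m)$. Take $y$ and $R$ from Lemma \ref{lem:orbit}, so that $1\le R\le C$, and set
\[
\sigma_x=\chi\sum_{y'\in Hy}\gamma_{y'} .
\]
As $H$ preserves $\omega_0$ and $J$, we have $\gamma_{hy'}(hz)=\gamma_{y'}(z)$. So $\sigma_x$ is $H$-invariant, and it extends by zero to a section over $X$. By \eqref{eq:metric} and the choice of $A$,
\[
|\sigma_x(x)|\ge e^{-\kappa R^2/4}-m\,e^{-A^2R^2/(4\kappa)}\ge\tfrac12e^{-\kappa R^2/4}\ge c .
\]
Finally, each $y'\in Hy$ is within Euclidean distance $R$ of a point of $Hx$, whence $d_k(x,\varphi(z))\le\sqrt\kappa\,(|z-y'|+R)$. The decay of $[\sigma_x]$ now follows from \eqref{eq:gaussian}.
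\end{proof}

\subsection{Transversality}
We first treat a single ball.

\begin{lemma}\label{lem:local}
There are constants $r\le1$ and $C_1$, and for each $\eps\in(0,\frac12]$ an integer $k(\eps)$, with the following property. Let $k\ge k(\eps)$, let $x\in X$, and let $s$ be a section of $L^{\ox k}$ with $[s]\le1$. Then
\[
|s-w\sigma_x|_1>\eps\quad\text{on }B(x,r)
\]
for all $w\in\CC$ outside a set of area at most $C_1\eps^2\log(1/\eps)^n$.
\end{lemma}

\begin{proof}
In the chart chosen for $x$, let $\ell$ be a real linear map carrying the standard complex structure and metric of $\CC^n$ to $J_x$ and $G_x$. Put $\psi(\zeta)=x+b\,\ell(\zeta)$ for $\zeta\in\BB(4)$. Since $|\sigma_x(x)|\ge c$ and $|\nabla\sigma_x|\le C$, we can choose the constant $b$ so small that $|\sigma_x|\ge c/2$ on the image of $\psi$. By \eqref{eq:metric}, there is a constant $r\le1$ with $B(x,r)\subset\varphi(\psi(\BB(1)))$.

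Consider the function $f=(s/\sigma_x)\circ\psi$. By the quotient rule, and because $|J_z-J_x|\le Ck^{-1/2}$ on the image of $\psi$,
\begin{equation}\label{eq:f}
\|f\|_{C^2(\BB(4))}\le C,\qquad \|\bbd f\|_{C^0(\BB(4))}\le Ck^{-1/2},
\end{equation}
where $\bbd$ is now the standard operator of $\CC^n$. There is a $k(\eps)$ such that, for $k\ge k(\eps)$, every function satisfying \eqref{eq:f} is within $\eps$ in $C^1(\BB(3))$ of a holomorphic function $\hat f$. Otherwise there would be a sequence of counterexamples with $k\to\infty$. By the Arzel\`a--Ascoli theorem a subsequence would converge in $C^1(\BB(3))$, and its limit would be holomorphic, a contradiction.

Suppose that $|s-w\sigma_x|_1\le\eps$ at some point of $B(x,r)$. The quotient rule, applied to $(s-w\sigma_x)/\sigma_x$, gives $|f(\zeta)-w|+|df(\zeta)|\le C\eps$ at some $\zeta\in\BB(1)$. So for a constant $M$, independent of $\eps$ and $w$, we have
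\[
|\hat f'|\le M\text{ on }\BB(3),\qquad|\hat f(\zeta)-w|\le M\eps,\qquad|\hat f'(\zeta)|\le M\eps .
\]
By Proposition \ref{prop:sard} for $\hat f/M$, all such $w$ lie in a union of at most $C\log(1/\eps)^n$ discs of radius $3M\eps$.
\end{proof}

It remains to combine the local perturbations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r$ from Lemma \ref{lem:local} and $\Lambda$ from Lemma \ref{lem:lattice}. By Lemma \ref{lem:lattice}(2) and Lemma \ref{lem:peak}, there is a constant $C_2\ge1$ such that
\begin{equation}\label{eq:sum}
\sum_{x\in\Lambda}e^{d_k(x,z)}\,[\sigma_x](z)\le C_2\qquad\text{for all }z\in X.
\end{equation}
For $D\ge1$ put $q=e^{-D}$, $N=\lfloor C_0D^{2n}\rfloor$ and $\eps_j=2C_2q^{j+1}$. We fix $D$ so large that $C_2q\le\frac14$ and
\begin{equation}\label{eq:room}
C_1\eps_j^2\log(1/\eps_j)^n<\pi q^{2j}\qquad\text{for }1\le j\le N.
\end{equation}
This is possible because the left side divided by $q^{2j}$ is at most $4C_1C_2^2e^{-2D}((N+1)D)^n$, which tends to $0$ as $D\to\infty$. None of these numbers depends on $k$. Let $k$ be large, and in particular at least $k(\eps_1),\dots,k(\eps_N)$. Let $\Lambda_1,\dots,\Lambda_N$ be the partition of Lemma \ref{lem:lattice}(3).

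Starting from $s^{(0)}=0$, we define successively
\[
s^{(j)}=s^{(j-1)}-\sum_{x\in\Lambda_j}w_x\sigma_x,\qquad 1\le j\le N,
\]
where each $w_x$, $x\in\Lambda_j$, is chosen separately so that
\begin{equation}\label{eq:choice}
|w_x|\le q^j,\qquad|s^{(j-1)}-w_x\sigma_x|_1>\eps_j\quad\text{on }B(x,r).
\end{equation}
Such a choice exists. Indeed, $[s^{(j-1)}]\le C_2q\le1$ by \eqref{eq:sum}, so Lemma \ref{lem:local} applies, and by \eqref{eq:room} the values it excludes do not fill the disc of radius $q^j$.

Let $s_k=s^{(N)}$. Again $[s_k]\le1$, so these sections are asymptotically holomorphic. Given $z\in X$, choose $j$ and $x\in\Lambda_j$ with $z\in B(x,r)$. The section $s_k$ differs from $s^{(j-1)}-w_x\sigma_x$ by the terms $w_{x'}\sigma_{x'}$ with $x'\in\Lambda_j\cup\dots\cup\Lambda_N$ and $x'\ne x$. For each of them
\[
|w_{x'}|\le q^{j+1}e^{d_k(x',z)} .
\]
This is clear if $x'\notin\Lambda_j$, and for $x'\in\Lambda_j$ it holds because $d_k(x',z)\ge D$. Hence \eqref{eq:sum} and \eqref{eq:choice} give
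\[
|s_k|_1(z)>\eps_j-C_2q^{j+1}=C_2q^{j+1}\ge q^{N+1}.
\]
So $s_k$ is $\eta$-transverse to $0$ for $\eta=q^{N+1}/2$, which is independent of $k$. Proposition \ref{prop:suborbifold} completes the proof.
\end{proof}

\begin{remark}
The supplementary properties noted in \cite[Section 5]{GMZ} also hold for these sections. Each $|\nabla^l\gamma_y|$ obeys a bound like \eqref{eq:gaussian}, with a polynomial factor depending on $l$, so $|\nabla^ls_k|=O(1)$ for every $l$. Next, let $K<H$ be a subgroup in one of the charts. At a point of the fixed locus of $K$, the linear map $\nabla s_k$ is $K$-invariant, so it vanishes on the normal space to that locus. The restriction of $s_k$ to the fixed locus is therefore $\eta$-transverse to $0$ as well.
\end{remark}

\end{document}
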